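# The Minimax Regret of Contextual Pricing in One- and Two-Sided Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax regret of noiseless linear contextual pricing up to absolute constants, for every dimension $d$ and horizon $T$. This removes the $d\log d$ term from the bound of Liu, Paes Leme and Schneider. In the Euclidean ball, the regret is $\Theta(d)$ for every polynomial horizon $T\ge d^{3/2}$. For markets with $n$ buyers and $n$ sellers, we show that one, two and three prices per side give three different regret rates, and that further prices do not help. For profit in budget-balanced bilateral trade with one-bit feedback, we improve the regret from $O(d\,6^d\log T)$ to the optimal $O(d\log\log T)$.

## 1. Problems and results

Fix a norm on $\mathbb R^d$. Each trader has a fixed unknown vector $\theta^*$ of norm at most 1. In each of $T$ rounds, the learner sees a context $x$ of dual norm at most 1 for each trader. The trader's value (or cost) is $v=\langle\theta^*,x\rangle\in[0,1]$.

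The learner knows $T$ and posts real prices. A buyer accepts $p$ if $p\le v$, and a seller accepts if $p\ge v$. Contexts may depend on the hidden vectors and on the past, but not on the learner's current coin flips.

All implied constants are absolute, and $\log\log z$ stands for $\ln(2+\ln(1+z))$.

### One buyer

The regret is $\sum_t (v_t-p_t\mathbf 1\{p_t\le v_t\})$. Kleinberg and Leighton [1] proved that the optimum is $\Theta(\log\log T)$ for $d=1$. After a series of improvements [2–4], Liu, Paes Leme and Schneider [5] obtained $O(d\log\log T+d\log d)$.

The known lower bound, for the $\ell_\infty$ norm, is $\Omega(d\log\log(T/d))$. The two bounds differ unless $T$ is exponential in a power of $d$. The corresponding gap for the symmetric loss $|v-p|$ was recently closed in the Euclidean ball [6, 7]. For the discontinuous pricing loss, [5] has remained the best result.

**Theorem 1.**

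(a) For every norm, a deterministic policy has regret $O(\min\{T,\ d\log\log(T/d)\})$. For $\ell_\infty$ this is optimal.

(b) For the Euclidean norm, the minimax regret is
$$\Theta\Big(\min\Big\{T^{2/3},\ d\,\ln\Big(2+\frac{\ln T}{\ln 2d}\Big)\Big\}\Big).$$

The upper bounds are deterministic, and the lower bounds hold for randomized policies.

### Many buyers and sellers

We use the market of Feng, Ma, Peng and Wan [8]. There are $n$ unit-demand buyers and $n$ unit-supply sellers. Every seller's price must be at most every buyer's price, and the learner sees every answer. A uniformly random maximum matching pairs the accepting traders. Regret is the cumulative shortfall of the gains from trade (GFT) from their first-best value OPT.

For deterministic policies, [8] proves linear regret with one price per side. With two prices per side, it proves $O(nd\log\log T+n^2d\log d)$, and $O(n\log\log T+n^2)$ without contexts.

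**Theorem 2.** The minimax GFT regret is as follows. The upper bounds hold for every norm. The lower bounds hold for $\ell_\infty$ when $n\ge3$, $d\ge2$ and $T\ge(nd)^2$.

| Prices per side | Policies | Regret |
|---|---|---|
| one | deterministic or randomized | $\Theta(nT)$ |
| two | deterministic | $\Theta(nd(\log n+\log\log T))$ |
| three or more | randomized | $\Theta(nd\log\log T)$ |

With three prices, a deterministic policy achieves $O(nd(\log d+\log\log T))$. With unrestricted prices, a deterministic policy earns a *profit* within $O(nd\log\log T)$ of the cumulative first-best GFT.

In [8] all traders share one context, and our upper bounds include that case. The lower bounds in the last two rows use a separate context for each trader.

### Bilateral trade with one bit

There is one seller with cost $c_t$ and one buyer with value $b_t$. The learner posts $p_t\le q_t$ and sees only whether both accept. The profit regret is
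$$\sum_t\big[(b_t-c_t)_+-(q_t-p_t)\mathbf 1\{c_t\le p_t,\ q_t\le b_t\}\big].$$
The best known bound is $O(d\,6^d\log T)$, due to Cosson et al. [9]. Their later paper [6] settles the GFT version, but not profit.

**Theorem 3.** For every norm, a randomized policy has expected profit regret $O(d\log\log T)$. For $\ell_\infty$ and $T\ge d^2$ this is optimal, even if both answers are observed.

### Method and credit

The algorithm of [5] makes the entire uncertainty set thin in the direction of the context. This can require $d$ times more precision than concentrating most of its mass, and it causes the $\log d$ loss.

We require only concentration. After a sale, we multiply the weight of each hypothesis by an exponential of the revenue that would have been missed if it were true. This preserves log-concavity and barely increases the total mass. So the true hypothesis cannot be underpriced by much in total.

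Doubly exponential scales, quantile prices and margins come from [1, 5]. Log-concave weights appear in [10], and our reweighting is analogous to Zhang's "feel-good" term [11]. The split into selected and outside traders comes from [8]. Section 5 combines the Bayesian covariance viewpoint of [6] with an entropy argument in the style of [12].

## 2. The quantile ladder

This section concerns a single trader. We use one of two priors $\nu$, each with a length scale $a$:

- **(U)** For any norm, $\nu$ is uniform on the ball of radius 2, and $a=1$.
- **(G)** For the Euclidean norm, $\nu=N(0,I/d)$ and $a=d^{-1/2}$.

### 2.1 Two lemmas

**Lemma 4.** Let $\rho\le2^{-10}$, let $x_1,\dots,x_M$ be contexts, and let $g$ be affine. Put $K=\{h:|\langle h,x_s\rangle|\le a\rho^{12}\text{ for all }s\}$. Then
$$\ln\int_{\theta^*+K}e^{g}\,d\nu\ \ge\ g(\theta^*)-14d\ln(1/\rho)-M\rho/4.$$

*Proof.* In case (U), the region contains the ball of radius $\rho^{12}$ about $\theta^*$. That ball has mass $(\rho^{12}/2)^d$, and Jensen's inequality finishes the proof.

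In case (G), substitute $\theta=\theta^*+h$. Since $K$ is symmetric, Jensen's inequality shows that the integral is at least $e^{g(\theta^*)-d/2}\nu(K)$. The density of $\nu$ is at least $\rho^{13d}$ times that of $\nu'=N(0,\rho^{26}I/d)$. By Chebyshev's inequality, each slab defining $K$ has $\nu'$-measure at least $1-\rho^2$.

Šidák's inequality [13] says that the centered Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Hence $\nu'(K)\ge(1-\rho^2)^M\ge e^{-M\rho/4}$. ∎

By Prékopa's theorem [14], one-dimensional marginals of log-concave densities are log-concave, and so are their distribution and survival functions.

**Lemma 5.** Let $X$ have a log-concave density $f$. Let $A$ and $B$ be its $\rho$- and $(1-\rho)$-quantiles, where $\rho\le1/4$. Then
$$f\le \frac{2\ln(1/\rho)}{B-A},\qquad \Pr(X>B+t)\le e^{-t/(B-A)}\quad(t\ge0).$$

*Proof.* The function $\psi(z)=-\ln\Pr(X>z)$ is convex and nonnegative, with slope at least $f(z)$ at $z$. Thus $B\le z+\ln(1/\rho)/f(z)$. Symmetrically, $A\ge z-\ln(1/\rho)/f(z)$. This gives the first claim.

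The function $\psi$ rises by at least 1 on $[A,B]$, so its slope beyond $B$ is at least $1/(B-A)$. This gives the second. ∎

### 2.2 The procedure

Choose $\rho_0\le2^{-10}$ and set
$$\rho_{j+1}=\sqrt a\,\rho_j^{10/9},\qquad \lambda_j=\ln(1/\rho_j),\qquad w_j=a\rho_j^{10},\qquad m_j=a\rho_j^{12}.$$
Note that $\rho_{j+1}\le\rho_j/2$. Let $L$ be the least index with $\rho_L\le d/T$. Since $\lambda_j\ge(10/9)^{j-1}(\lambda_0+\frac12\ln\frac1a)$ for $j\ge1$,
$$L=O(\log\log(T/d))\ \text{ in case (U)},\qquad L=O\Big(\ln\Big(2+\frac{\ln T}{\ln 2d}\Big)\Big)\ \text{ in case (G)}.\tag{1}$$

Each level $j=0,\dots,L$ keeps an unnormalized log-concave measure $\mu_j$, initially $\nu$.

**Output.** Given a context $x$, put $X=\langle\theta,x\rangle$. Let $A_j$ and $B_j$ be the $\rho_j$- and $(1-\rho_j)$-quantiles of $X$ under the normalized $\mu_j$. Both are 0 if $x=0$.

Level $j$ is *wide* if $B_j-A_j>w_j/2$. Let $k$ be the first wide level, or $L+1$ if there is none. The ladder outputs an interval $[l,u]$ and a *grade*:

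- If $k=0$, let $l=u$ be the median of $X$ under $\mu_0$. The grade is 0.
- If $k\ge1$, let
$$l=\max_{j\le\min(k,L)}(A_j-2m_j),\qquad u=\min_{j\le\min(k,L)}(B_j+2m_j).$$
 If $l\le u$, the grade is $k$. Otherwise lower $l$ to $u$ and set the grade to 0.

The interval need not contain $v$. In grade $k\ge1$, level $k-1$ is not wide, so
$$u-l\le w_{k-1}.\tag{2}$$
Define the *slack* $\tau$ to be $m_k$ in grade $k\ge1$, and 0 in grade 0.

**Feedback.** The ladder now receives a true statement "$v\ge p$" or "$v\le p$", for an arbitrary $p$.

- "$v\ge p$" is a *surprise* if $p\ge u-\tau$. Otherwise it is a *probe* if $p\ge l$, and its *gap* is $v-l$.
- "$v\le p$" is a surprise if $p\le l+\tau$. Otherwise it is a probe if $p\le u$, and its gap is $u-v$.

All other statements are ignored. There are no probes in grade 0.

**Update.** We describe the update for "$v\ge p$". The other case is its mirror image.

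1. After a surprise with level 0 wide, restrict $\mu_0$ to $\{X\ge u-m_0\}$.
2. After any other surprise, take $j$ attaining the minimum that defines $u$, and restrict $\mu_j$ to $\{X\ge B_j\}$.
3. After a probe of grade $k$, restrict $\mu_k$ to $\{X\ge A_k-3m_k\}$, provided $k\le L$. For every such probe, also *tilt* $\mu_{k-1}$ by multiplying its density by $\exp((X-l)/\rho_{k-1})$.

All updates preserve log-concavity.

**Proposition 6.** Over any $T$ rounds:

(a) there are at most $60d\lambda_0+30dL$ surprises;

(b) there are at most $d/\rho_k^2$ probes of each grade $k$;

(c) the gaps of all probes sum to $O(d)$.

Parts (a) and (b) also hold if the tilts are omitted.

*Proof.* Let $S_j$ count the surprises that restrict $\mu_j$. Let $P_j$ count the probes of grade $j$, and let $G_j$ be the sum of the gaps of the probes of grade $j+1$. We bound the mass of $\mu_j$ from both sides.

*Upper bound.* At a wide level $j$, Lemma 5 shows that any interval of length $3m_j$ has probability at most $12\lambda_j\rho_j^2\le\rho_j/2$. So a surprise multiplies the mass by at most $e^{-c_j}$, where $c_0=1/2$ and $c_j=\lambda_j$ for $j\ge1$. The restriction after a probe multiplies it by at most $1-\rho_j/2$.

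A tilted level $j$ is not wide, and $l\ge A_j-2m_j$. Hence $X-l\le(X-B_j)_++w_j$. By Lemma 5, $(X-B_j)_+$ is stochastically dominated by an exponential variable of mean $w_j/2$. With $\delta=w_j/\rho_j=a\rho_j^9$, a tilt therefore multiplies the mass by at most $e^\delta/(1-\delta/2)\le e^{2\delta}$.

*Lower bound.* By construction, $\theta^*$ satisfies every restriction of $\mu_j$ with margin at least $m_j$. The tilts multiply to $e^g$, where $g$ is affine and $g(\theta^*)=G_j/\rho_j$. So Lemma 4 applies with $M=S_j+P_j$. In particular, the mass is always positive.

Comparing the two bounds gives
$$\frac{G_j}{\rho_j}+\frac{c_jS_j}2+\frac{\rho_jP_j}4\ \le\ 14d\lambda_j+2a\rho_j^9P_{j+1}.\tag{3}$$

We prove (b) by downward induction. First, $P_{L+1}\le T\le d/\rho_L\le d/\rho_{L+1}^2$. Suppose $P_{j+1}\le d/\rho_{j+1}^2$. Then the last term of (3) is at most $2d\rho_j^{9-20/9}\le d$, so the right side is at most $15d\lambda_j$. Hence $P_j\le60d\lambda_j/\rho_j\le d/\rho_j^2$.

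The same inequality gives $S_0\le60d\lambda_0$, $S_j\le30d$ for $j\ge1$, and $G_j\le15d\lambda_j\rho_j$. Summing proves (a) and (c). Without tilts, (3) holds with its first and last terms deleted. ∎

## 3. One buyer: upper bounds

Run the ladder with $\rho_0=2^{-10}$ and post $\max(l,0)$. Since $v\ge0$, the answer tells us "$v\ge l$" or "$v\le l$".

A rejection is a surprise. An acceptance is a surprise or a probe. A surprise costs at most 1, and a probe costs at most its gap. By Proposition 6, the regret is $O(d(1+L))$.

Together with (1) and the trivial bound $T$, this gives every upper bound in Theorem 1 except $T^{2/3}$.

For that bound we use an asymmetric perceptron. Let $\eta=T^{-1/3}$ and start at $\theta=0$. Put $y=\langle\theta,x\rangle-\eta$ and post $\max(y,0)$.

- After a rejection, subtract $\eta x$ from $\theta$. Then $\|\theta-\theta^*\|^2$ falls by at least $\eta^2$.
- After a sale, add $\eta^2x$. Then it falls by at least $2\eta^2(v-y)-3\eta^3$.

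The squared distance starts at most 1, so the regret is at most $\eta^{-2}+3\eta T=4T^{2/3}$. ∎

## 4. Markets: upper bounds

The bound $O(nT)$ is trivial. For the others, run one ladder of type (U) for each trader. All intervals lie in $[-3,3]$. By (2), an interval of grade $k\ge1$ has length at most $\rho_k^9$.

Assign a *charge* of 1 to each surprise and $\rho_k^3$ to each probe of grade $k$. By Proposition 6, the total charge over all traders is
$$O\big(nd(\lambda_0+\log\log T)\big).\tag{4}$$
It suffices to bound each round's regret by a constant times its charge, in expectation if the policy is randomized.

**Selecting traders.** List $u_i$ for each seller and $l_i$ for each buyer. Sort these $2n$ numbers, and choose $\pi\in[-3,3]$ weakly between the lower half and the upper half.

*Select* the sellers in the lower half and the buyers in the upper half. These two sets have the same size. All other traders are *outside*. Put $g_i=v_i-\pi$ for a buyer and $g_i=\pi-v_i$ for a seller, so $|g_i|\le4$.

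We describe prices for buyers only, and treat sellers symmetrically. Every scheme below obeys two rules:

- A selected buyer gets a price in $[\pi,l_i]$.
- An outside buyer gets a price of at least $\max(\pi,u_i-\tau_i)$.

Budget balance follows. Moreover, a rejection by a selected trader is a surprise, and so is an acceptance by an outside trader.

If a round has $E$ surprises, then every maximum matching satisfies
$$\mathrm{OPT}-\mathrm{GFT}\le 8E+\sum_{i\text{ outside and rejecting}}(g_i)_+.\tag{5}$$
Indeed, $\mathrm{OPT}\le\sum_i(g_i)_+$, while GFT is the sum of $g_i\ge0$ over the matched traders. At most $E$ accepting traders are unmatched, and at most $E$ selected traders reject.

**Two prices.** Take $\rho_0=2^{-10}/n$. Offer $\pi$ to the selected buyers, and offer $q=\max(\pi,\max_{i\text{ outside}}u_i)$ to the outside buyers. The buyers contribute at most $n(q-\pi)$ to the sum in (5).

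If $q>\pi$, the maximizing buyer has $l_i\le\pi<u_i=q$. She therefore has some grade $k\ge1$, and her answer is a surprise or a probe. Its charge is at least $\rho_k^3\ge n\rho_k^9\ge n(q-\pi)$. By (4), the regret is $O(nd(\log n+\log\log T))$.

**Three prices.** Call an outside buyer *open* if $u_i>\pi$. Offer $\pi$ to every buyer who is not open. Those buyers contribute nothing to the sum in (5).

An open buyer has a grade $k_i\ge1$ and satisfies $u_i-\pi\le\rho_{k_i}^9$. Let $q_i$ be the largest point of $\pi+m_{k_i}\mathbb Z$ that is at most $u_i$. Group the open buyers by the pair $(k_i,q_i)$. There are at most $2\rho_k^{-3}$ groups of grade $k$.

Let $\Gamma$ be a group maximizing $\Psi=|\Gamma|\rho_k^3$, where $k$ is its grade. Then
$$\sum_{i\text{ open}}\rho_{k_i}^9\ \le\ \sum_{k\ge1}2\rho_k^{-3}\cdot\Psi\rho_k^{-3}\cdot\rho_k^9\ \le\ \rho_0\Psi.\tag{6}$$

Take $\rho_0=2^{-10}$, and flip a fair coin between two schemes.

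- *Explore.* Offer the members of $\Gamma$ their common price $q_i$, and offer the other open buyers the price 4. Each member of $\Gamma$ produces a surprise or a probe, so the charge is at least $\Psi$.
- *Audit.* Draw $q$ uniformly from $[\pi,\pi+4]$. Offer $q$ to the open buyers with $u_i\le q$, and 4 to the other open buyers. Buyer $i$ accepts, which is a surprise, with probability $(v_i-u_i)_+/4$.

Every open buyer satisfies $(g_i)_+\le\rho_{k_i}^9+(v_i-u_i)_+$. By (6), the sum in (5) is at most a constant times the expected charge. The expected regret is thus $O(nd\log\log T)$.

**Three prices, deterministically.** Take $\rho_0=2^{-10}/d$, omit the tilts, and always explore. Each $\mu_j$ is now uniform on a convex body containing $\theta^*$.

If this body has width $W$ along $x$, then $X$ has density at most $d/W$. To see this, join any cross-section to the two extreme points by cones. At a level that is not wide, $[A_j,B_j]$ has probability at least $1/2$, so $W\le dw_j$.

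Applying this at level $k_i-1$, an open buyer has $g_i\le v_i-l_i\le(d+1)\rho_{k_i}^9$. By (6), the buyers contribute at most $\Psi$ to (5). The regret is $O(nd(\log d+\log\log T))$.

**Unrestricted prices.** Take $\rho_0=2^{-10}$ and keep the tilts. Offer $l_i$ to each selected buyer and $\max(\pi,u_i)$ to each outside buyer. Each term of the sum in (5) is then at most that trader's charge.

Profit equals GFT minus the utilities of the matched traders. Each matched trader either produced a surprise and has utility at most 4, or produced a probe whose gap equals her utility. Proposition 6 gives profit regret $O(nd\log\log T)$. ∎

## 5. Bilateral trade with one bit: upper bound

Write $v=(b,-c)$ and $y=(q,-p)$. A price vector is *feasible* if $y_1+y_2\ge0$, and trade occurs when $v\ge y$ coordinatewise. Let $Y$ be the trade bit.

Let $\theta\in\mathbb R^{2d}$ be the pair of hidden vectors, normed by the larger of the two norms. Fix a sufficiently small absolute constant $\varepsilon$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on it. Restrict prices to the grid $\gamma\mathbb Z\cap[-2,2]$, where $1/\gamma=\lceil(T/\varepsilon)^8\rceil$.

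### 5.1 A Bayesian potential

Represent a randomized policy by the probabilities with which it plays each price sequence, given each sequence of contexts and bits. These representations form a compact convex set in the product topology.

Against a deterministic adversary, meaning a vector $\theta$ and a rule for choosing contexts, expected regret is an affine function of finitely many of these probabilities. By the minimax theorem [15], it suffices to bound the Bayesian regret against each known, finitely supported mixture of such adversaries.

Work in the affine hull of the prior's support, so the prior covariance $\Sigma_0$ of $\theta$ is invertible. Use the radii $r=2^{-2^j}$, $j\ge0$, down to the first one below $\gamma$. For each $z\in[\gamma,1/2]$, one of them lies in $[z^2,z]$. We call it the *radius for $z$*.

Partition the unit ball into at most $(5/r)^{2d}$ cells of diameter at most $r$, and let $Q_r$ be the cell containing $\theta$. With the entropy $H$ and covariance $\Sigma$ computed under the current posterior, define
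$$\Phi_r=H(Q_r)+\ln\frac{\det(\Sigma+r^2\Sigma_0)}{\det(r^2\Sigma_0)},\qquad \Phi=\sum_r\frac{\Phi_r}{\ln(1/r)}.$$
Then $\Phi\ge0$, and initially $\Phi=O(d\log\log T)$. By concavity, no observation increases either term of $\Phi_r$ in expectation. This includes observing the contexts.

When $Y$ is observed, the expected drop of $\Phi_r$ is at least each of the following:
$$H(Y)-H(Y\mid Q_r),\tag{7}$$
$$\mathbb E[-\ln R],\qquad R=\frac{\operatorname{Var}(v_i\mid Y)+r_i^2}{\operatorname{Var}(v_i)+r_i^2}.\tag{8}$$
Here $v_i=\langle\theta,\xi\rangle$ is either coordinate of $v$ with positive variance, and $r_i^2=r^2\xi^\top\Sigma_0\xi\le r^2$. Note that $\mathbb ER\le1$.

Quantity (7) is the mutual information of $Y$ and $Q_r$. For (8), the map $A\mapsto\ln\det A-\ln \xi^\top A\xi$ is, up to a constant, the log-determinant of a Schur complement. It is therefore concave and monotone. Apply this with $\mathbb E\operatorname{Cov}(\theta\mid Y)\preceq\Sigma$.

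Summing the next lemma over all rounds proves the upper bound in Theorem 3.

### 5.2 One round

**Lemma 7.** For every posterior and pair of contexts, some feasible grid price has expected regret $O(\text{expected drop of }\Phi+1/T)$.

*Proof.* Every feasible price has expected regret at most $V=\mathbb E(v_1+v_2)_+$, so assume $V\ge1/T$. Put
$$\bar v_i=\mathbb Ev_i,\qquad \sigma=\max(\operatorname{sd}v_1,\operatorname{sd}v_2,T^{-2}),\qquad \rho=\varepsilon\sigma^{1/6}.$$
Thus $\sigma/\rho^2=\varepsilon^{-6}\rho^4$. We say that a price *fails* if no trade occurs.

**Step 1.** *Either the lemma holds, or some feasible $y^0$ fails with probability at most $\rho^4$ and has regret $O(\rho^4)$.*

Suppose $\bar v_1+\bar v_2\ge6\sigma/\rho^2$. Choose grid points $y_i^0\in[\bar v_i-3\sigma/\rho^2,\ \bar v_i-2\sigma/\rho^2]$. Chebyshev's inequality bounds the failure probability. The bound on regret follows from $V\le\bar v_1+\bar v_2+2\sigma$.

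Otherwise $V\le8\varepsilon^{-6}\rho^4$. Consider the prices $(p,-p)$ for grid points $p\in[0,1]$. Let $P(p)$ be the probability of trade. Let $\beta(p)$ be the probability that $b$ or $c$ is within $z=\varepsilon^8V^2$ of $p$.

Over these grid points, $P$ averages at least $3V/4$ and $\beta$ averages at most $6z$. So some $p$ satisfies $P(p)-V\beta(p)/(24z)\ge V/2$. For this $p$,
$$P(p)\ge V/2,\qquad \beta(p)\le24\varepsilon^8V.$$

If $P(p)\ge1-\rho^4$, take $y^0=(p,-p)$. If not, both values of $Y$ have probability at least $\delta=\varepsilon^6V/8$. At the radius $r$ for $z$, the cell $Q_r$ determines $Y$ except on an event of probability at most $\beta(p)$. So (7) is at least $\frac12\delta\ln(1/\delta)$. Since $\ln(1/r)\le4\ln(1/\delta)$, the potential drops by $\Omega(V)$, and the lemma holds.

**Step 2.** *Raise one coordinate of $y^0$.*

If $\sigma=T^{-2}$, post $y^0$, whose regret is $O(1/T)$. Otherwise assume, by symmetry, that $\operatorname{sd}v_1=\sigma$.

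For a grid point $t\ge y_1^0$, let $f(t)$ be the failure probability of $(t,y_2^0)$. This price is feasible and has regret at most $f(t)+O(\rho^4)$. With $F(t)=\Pr(v_1<t)$, we have $F\le f\le F+\rho^4$.

Let $\alpha$ be the largest grid point with $F(\alpha)\le\rho^3$. Then $\alpha\ge y_1^0$. Choose a grid point $\alpha'\in[\alpha+\sigma\rho,\alpha+2\sigma\rho]$. Use the radius $r$ for $z=\sigma\rho^5$, so that $\ln(1/r)\le22\ln(1/\rho)$.

*Case 1: $F(\alpha')\le\rho$.* By averaging, some grid point $t\in(\alpha,\alpha']$ has $\Pr(|v_1-t|\le z)\le3\rho^4$. Post it. Then $\rho^3\le f(t)\le2\rho$, and
$$H(Y\mid Q_r)\le3\rho^4+H(\mathbf 1\{v_2<y_2^0\})\le\rho^3.$$
So (7) is $\Omega(f(t)\ln(1/\rho))$, while the regret is $O(f(t))$.

In the remaining cases $F(\alpha')>\rho$. Chebyshev's inequality then gives $|\bar v_1-\alpha|\le2\sigma/\sqrt\rho$. Let $D$ be the failure event at $\alpha$, so $\Pr(D)\le2\rho^3$. Put $M=\mathbb E[(v_1-\bar v_1)^2\mathbf 1_D]$.

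*Case 2: $M\le\sigma^2\rho^2$.* Post $\alpha'$. Its failure event $D'$ has probability $f(\alpha')>\rho$ and is contained in $D\cup\{\alpha\le v_1<\alpha'\}$. Hence
$$\mathbb E[(v_1-\alpha)^2\mathbf 1_{D'}]\le4\sigma^2\rho^2+2M+2\cdot\frac{4\sigma^2}\rho\cdot2\rho^3\le22\sigma^2\rho^2.$$
So $R\le23\rho$ on $D'$. Since $\mathbb ER\le1$ and $R-1-\ln R\ge0$,
$$\mathbb E[-\ln R]\ge\mathbb E[R-1-\ln R]=\Omega\big(f(\alpha')\ln(1/\rho)\big).$$
The regret is $O(f(\alpha'))$.

*Case 3: $M>\sigma^2\rho^2$.* Post $\alpha$, with regret $O(\rho^3)$. After a trade, the variance of $v_1$ is at most $\sigma^2(1-\rho^2)/(1-\Pr(D))$, so $R\le1-\rho^2/4$. After a failure, $R\le1/\Pr(D)$. Therefore
$$\mathbb E[-\ln R]\ge(1-\Pr(D))\frac{\rho^2}4-\Pr(D)\ln\frac1{\Pr(D)}\ge\frac{\rho^2}8\ge\rho^3\ln(1/\rho).$$

In each case, dividing the drop by $\ln(1/r)$ proves the lemma. ∎

## 6. Lower bounds

### 6.1 A scalar game

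The following lemma adapts the phase argument of [1].

Let $1/a\ge4$ be an integer, and let $v$ be uniform on a known interval of length $a$. In each of $M\ge2/a$ rounds, the adversary announces a number $h$. The learner chooses a threshold and a sign $\pm$, and predicts whether $v$ is at least the threshold. It is then told the answer. A wrong prediction costs 1, and a correct prediction costs $(\pm(v-h))_+$.

**Lemma 8.** The adversary can force every randomized learner to pay $\Omega\big(\ln(2+\frac{\ln M}{\ln(1/a)})\big)$ in expectation.

*Proof.* Put $\omega_j=a^{3^j}$. At the start of epoch $j\ge0$, conditionally on the history, $v$ is uniform on an announced interval $I_j$ of length $\omega_j$. Let $h$ be its midpoint. The epoch ends at the first wrong prediction or after $1/\omega_j$ rounds.

Fix the learner's coins. Until it errs, it follows a fixed list of $1/\omega_j$ actions. The values $v\in I_j$ on which it never errs form an interval.

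If that interval has length at most $3\omega_j/4$, the learner errs with probability at least $1/4$. Otherwise the interval contains the middle half of $I_j$, and each of the $1/\omega_j$ rounds costs at least $\omega_j/32$ in expectation. In both cases the epoch costs at least $1/32$.

Split $I_j$ into $\omega_j^{-2}$ cells of length $\omega_{j+1}$. If the cell containing $v$ has a listed threshold in its interior, stop. This has probability at most $\omega_j$. Otherwise announce that cell as $I_{j+1}$, on which $v$ is again conditionally uniform.

Since $\sum_j\omega_j<1/2$, every epoch with $2/\omega_j\le M$ is reached with probability at least $1/2$ and fits within $M$ rounds. Counting these epochs proves the lemma. ∎

### 6.2 Theorems 1 and 3

Suppose $v\ge1/2$. View a price $p$ as a threshold with the prediction "accept". Give it the sign $+$ if $p\le h$ and $-$ otherwise. The pricing regret is then at least half the cost in the scalar game.

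A single round already costs $\Omega(1)$, so assume $T\ge16$.

*The $\ell_\infty$ norm.* Take $d'=\min(d,\lfloor T/8\rfloor)$ independent coordinates, uniform on $[1/2,3/4]$. Present each corresponding basis vector for $\lfloor T/d'\rfloor$ rounds. Lemma 8 gives Theorem 1(a), and also (b) for $d=1$. Adding a seller of known cost 0 gives the lower bound in Theorem 3.

*The Euclidean norm, $d\ge2$.* Put $d'=\min(d-1,\lfloor(T/16)^{2/3}\rfloor)$ and $1/a=4\lceil\sqrt{d'}\rceil$. Let $\theta_0=1/\sqrt2$, and draw $\theta_1,\dots,\theta_{d'}$ independently and uniformly from $[0,\sqrt2a]$. Any other coordinates are zero, so $\|\theta\|\le1$.

Present each context $(e_0+e_i)/\sqrt2$ for $M=\lfloor T/d'\rfloor\ge2/a$ rounds. Its value is uniform on $[1/2,1/2+a]$. By Lemma 8, the regret is $\Omega\big(d\ln(2+\frac{\ln T}{\ln2d})\big)$ if $d'=d-1$, and $\Omega(T^{2/3})$ otherwise. ∎

### 6.3 Markets with any number of prices

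Give every trader $\theta_0=1$, so the context $ze_0$ assigns any known value $z\in[0,1]$. Draw the other coordinates independently and uniformly from $[0,1]$.

Use one block of $\lfloor T/(n(d-1))\rfloor$ rounds for each buyer $i$ and coordinate $j\ge1$. In that block, the market consists of:

- buyer $i$, with context $e_0/2+e_j/4$ and hence value $v$ uniform on $[1/2,3/4]$;
- a *rival* buyer, whose value is the number $h$ from Lemma 8;
- one buyer of value 1, and two sellers of cost 0;
- remaining buyers of value 0, and remaining sellers of cost 1.

Thus $\mathrm{OPT}=1+\max(v,h)$. Call a set of traders *good* if it consists of the two cost-0 sellers, the value-1 buyer, and exactly one of $i$ and the rival.

A matched set that is not good has GFT at most $v+h\le\mathrm{OPT}-1/4$. If the accepting set is not good, the matched set is good with probability at most $2/3$. Such a round has expected regret at least $1/12$.

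The prices determine the answers of all traders except $i$, and at most one answer of $i$ makes the accepting set good. Take that answer as the prediction, choosing arbitrarily if there is none. A good set loses $(h-v)_+$ if it contains $i$, and $(v-h)_+$ otherwise.

So the regret is at least $1/12$ of the cost in the scalar game. Summing over the blocks gives $\Omega(nd\log\log T)$, including for randomized policies. ∎

### 6.4 Markets with two prices per side

We prove $\Omega(nd\log n)$ for deterministic policies. By Section 6.3, we may assume that $n$ is large. Put $r=\lfloor n/4\rfloor$, $\kappa=\lfloor\log_{16}r\rfloor$ and $w=4^{-\kappa}$.

**The market.** Each round has:

- $r$ sellers of cost 0, with all other sellers of cost $1/2$;
- $r$ buyers of value 1, and $r$ buyers of value $1/2+w/2$;
- for each class $k=0,\dots,\kappa$, a set of $4^{\kappa-k}$ *active* buyers, whose values range over $[1/2-2^kw,\ 1/2+2^kw]$;
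- remaining buyers of value 0.

The number of active buyers is $U\le2\cdot4^\kappa$.

Again $\theta_0=1$ for every trader. The adversary keeps an interval, initially $[0,1]$, for each other coordinate of each buyer. A coordinate $j$ is *usable* while its interval has length at least $2^{3-\kappa}$. A context $x_0e_0+x_je_j$ with $0\le x_j\le1/4$ and $1/4\le x_0\le1/2$ maps a usable interval onto the range of any class. The construction continues while at least $U$ buyers have a usable coordinate.

Let $p_i$ be the fraction of active buyer $i$'s range that would accept her price. The adversary draws one uniform $\zeta\in[0,1]$, lets each $i$ accept exactly when $\zeta<p_i$, and updates the intervals. At the end, it draws each coordinate uniformly from its final interval.

Each split chooses a part with probability proportional to its length. So, given any history, each coordinate is marginally uniform on its current interval.

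**Claim.** If $Z$ active buyers have $0<p_i<1$, the round's expected regret is $\Omega(1+Z)$.

To prove this, define $g_i$ as in Section 4 with $\pi=1/2$. Here $\mathrm{OPT}=\sum_i(g_i)_+$, so the regret is at least the sum of $(g_i)_+$ over the unmatched traders.

If no seller of cost $1/2$ accepts, or no buyer of known value $1/2+w/2$ accepts, the regret is at least $rw/2\ge U/4$. Otherwise, budget balance forces the buyer prices $q_1\le q_2$ to satisfy $1/2\le q_1\le1/2+w/2$.

Then every $p_i\le1/2$, and an active buyer offered $q_1$ has $p_i\ge1/4$. A class-$k$ buyer offered $q_2$ has $p_i\ge1/4$ if $2^kw\ge2(q_2-1/2)$, and $p_i=0$ if $2^kw\le q_2-1/2$. At most one class lies strictly between these cases. It is either a single buyer or four times the size of the next class.

Let $N$ count the buyers with $p_i\ge1/4$. We have shown that $Z\le1+5N$.

- If $N=0$, then $q_2-1/2>w$ and all of class 0 rejects. The expected regret is at least $4^\kappa w/4=1/4$.
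- If $N\ge1$, no active buyer accepts when $\zeta\ge1/2$, and at least $N$ accept when $\zeta<1/4$. So, with probability at least $1/4$, the two accepting sides differ in size by at least $N/2$. On the longer side, each of the $r$ traders with $g_i=1/2$ is then unmatched with probability at least $N/(2n)$. The expected regret is $\Omega(N)$.

This proves the claim.

Each of the $Z$ splits reduces the base-2 logarithm of an interval's length by at most 1 in expectation. If the construction stops before round $T$, the total reduction is at least $(n-U)(d-1)(\kappa-3)$. The expected total regret is therefore $\Omega(\min\{T,nd\log n\})$.

Almost every realization defines fixed vectors and contexts on which the deterministic policy repeats the same play. One realization attains the bound. ∎

### 6.5 Markets with one price per side

We extend the linear barrier of [8] to randomized policies. As there, the instances have fixed types and an efficient common price.

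Let $r=\lfloor n/3\rfloor$ and $\delta=2^{-T-3}$, and draw $\xi$ uniformly from $[1/4,1/2]$. Take $r$ sellers at each of the costs $0$, $\xi$ and $\xi+\delta$, and $2r$ buyers of value 1. All other sellers have cost 1, and all other buyers have value 0. The common price $\xi$ achieves $\mathrm{OPT}=2r-r\xi$.

A seller price below $\xi$ gives GFT at most $r$. A seller price of at least $\xi+\delta$ makes the mean cost of the accepting sellers at least $2\xi/3$, so expected GFT is at most $2r-4r\xi/3$. Both lose at least $r/12$.

Fix the learner's coins. Until its seller price lands in $[\xi,\xi+\delta)$, it learns one bit per round, so it has fewer than $2^T$ possible seller prices. It therefore hits this interval with probability at most $4\delta2^T=1/2$. The expected regret is $\Omega(nT)$, which completes the proof of Theorem 2. ∎

## 7. What remains open

We have not analyzed running time. The ladder uses exact quantiles of explicit log-concave densities, and the policy of Theorem 3 comes from a minimax argument.

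Theorem 2 leaves two questions. We do not know whether randomization removes the $\log n$ term with two prices per side. We also do not know whether the lower bounds in its last two rows persist when all traders share one context.
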